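\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsbsy,mathrsfs}

\newcommand{\e}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\z}{\zeta}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\0}{{\boldsymbol 0}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\Bes}{B_{\infty,1}^1}
\newcommand{\ri}{{\rm i}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\bl}{\blacksquare}
\newcommand{\Pf}{{\bf Proof. }}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Functions of noncommuting triples and the cyclic shift]
{Functions of triples of noncommuting self-adjoint operators and the cyclic shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

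\begin{abstract}
We give a short proof of Peller's theorem that, whatever $p\in[1,\infty]$ is,
functions of three noncommuting self-adjoint operators obey no Lipschitz type
estimate in the Schatten--von Neumann class $\bS_p$ in terms of the norm of the
Besov class $\Bes(\R^3)$. We evaluate a trigonometric polynomial with
coefficients $\pm1$ at a logarithm of the cyclic shift, at its conjugate by a
diagonal matrix of signs, and at a multiple of a rank one projection $P$. The
increment of the function turns out to be a large multiple of $P$.
\end{abstract}

\maketitle

\section{\bf Introduction}
\label{In}

A Lipschitz function $f$ on $\R$ may fail to satisfy the inequality
$$
\|f(A_1)-f(A_2)\|\le\const\|A_1-A_2\|
$$
for self-adjoint operators $A_1$ and $A_2$. The first example is due to
Farforovskaya \cite{F}. Peller \cite{Pe1}, \cite{Pe2} showed that the inequality
does hold if $f$ is in the Besov class $\Bes(\R)$, and that it then holds in all
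the Schatten--von Neumann classes $\bS_p$, $1\le p\le\infty$. (Throughout, the norm
of $\bS_\infty$ is the operator norm.) The class $\Bes(\R^d)$ plays the same role
for $d$-tuples of {\it commuting} self-adjoint operators, see \cite{APPS} for $d=2$
and \cite{NP} for general $d$.

Without commutativity, the answer depends on the number of operators. For pairs,
Aleksandrov, Nazarov and Peller \cite{ANP} found that the class $\Bes(\R^2)$ gives a
Lipschitz type estimate in $\bS_p$ if $1\le p\le2$, and does not if $p>2$. For
triples, Peller proved that the estimate fails, first for $p=1$ in \cite{Pe3} and
then for {\it every} $p\in[1,\infty]$ in \cite{Pe4}. Later Aleksandrov and Peller
\cite{AP} went on to construct, for pairs and for triples, perturbations of class
$\bS_p$ whose increments lie outside $\bS_p$.

Our purpose is to give a simpler proof of the main theorem of \cite{Pe4}, which is
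Theorem \ref{main} below. The argument of \cite{Pe4} has three parts. An arbitrary
bounded matrix is interpolated by a function $\varphi$ of exponential type, with a
uniform bound taken from \S\,8 of \cite{ANP}. The operator $\varphi(A,B)$ is
computed from the spectral projections of $A$ and $B$, whose eigenbases are related
by the discrete Fourier transform. Finally, a lemma estimates the Besov norm of
$\varphi(x,y)\psi(z)$ for a smooth cutoff $\psi$.

{\it We use no interpolation, no cutoff and no eigenbases.} Our function is a
trigonometric polynomial with frequencies in a fixed ball, so its Besov norm is
estimated straight from the definition. The computation with operators is the
identity
$$
DV^{-n}DV^ne_0=\e_ne_0,
$$
where $V$ is the cyclic shift of a basis $e_0,\dots,e_{N-1}$ and $D$ is the diagonal
matrix of signs $\e_0=1,\e_1,\dots,\e_{N-1}$. Because of it, the $N$ terms of our
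polynomial, which largely cancel at every point of $\R^3$, add up with no
cancellation when the variables are replaced by operators.

The following ideas are borrowed. As in \cite{Pe4}, we take a function of the form
$\varphi(x,y)\psi(z)$ and perturb only the third operator, by an operator of rank
one. The signs $\e_n$ are the coefficients of the classical Rudin--Shapiro
polynomials \cite{R}; the property we need is proved below. That a function of $x-y$
acts on operators according to the sum of the moduli of its Fourier coefficients,
rather than its supremum, is familiar from the description of Toeplitz Schur
multipliers, see \cite{B}.

Sections \ref{toi} and \ref{besov} contain the definitions, and \S\,\ref{osn}
contains the proof. In \S\,\ref{rank}, which is not needed for the main theorem, we
apply the same matrices to a question of \cite{Pe4} on the dependence of the
estimate on the rank.

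\section{\bf Triple operator integrals}
\label{toi}

Let $A$, $B$ and $C$ be self-adjoint operators with finite spectra, and let $E_A$,
$E_B$ and $E_C$ be their spectral measures. For any function $f$ on $\R^3$, the
triple operator integral that defines $f(A,B,C)$ is the finite sum
$$
f(A,B,C)\df\sum_{\lambda,\mu,\nu}f(\lambda,\mu,\nu)\,
E_A(\{\lambda\})E_B(\{\mu\})E_C(\{\nu\}).
$$
It is linear in $f$, and for a product of functions of one variable it factors. In
particular,
\begin{equation}
\label{calc}
f(x,y,z)=\sum_nc_ne^{\ri(r_nx+s_ny+t_nz)}\quad\Longrightarrow\quad
f(A,B,C)=\sum_nc_ne^{\ri r_nA}e^{\ri s_nB}e^{\ri t_nC}.
\end{equation}
Here the sums are finite and the {\it frequencies} $(r_n,s_n,t_n)$ are arbitrary
points of $\R^3$. We call such functions $f$ {\it trigonometric polynomials}.

All our operators act on $\C^N$. To get finite rank operators on an
infinite-dimensional Hilbert space, extend them by zero.

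\section{\bf The Besov class $\boldsymbol{\Bes(\R^3)}$}
\label{besov}

We use the same definition as \cite{Pe4}. Fix a nonnegative $C^\infty$ function $w$
on $\R$ that vanishes outside $(1/2,2)$ and satisfies $w(s)+w(s/2)=1$ on $[1,2]$.
Let $W_k$, $k\in\Z$, be the function on $\R^3$ with Fourier transform
$(\F W_k)(\xi)=w(2^{-k}|\xi|)$. A tempered distribution $f$ is in $\Bes(\R^3)$ if
$$
\|f\|_{\Bes}\df\sum_{k\in\Z}2^k\|f*W_k\|_{L^\infty}<\infty
$$
and $\nabla f=\sum_k\nabla(f*W_k)$ in the sense of distributions.

\medskip

{\bf Remark.} A trigonometric polynomial $f$ with frequencies in the cube $[-1,1]^3$
belongs to $\Bes(\R^3)$, and
\begin{equation}
\label{bes}
\|f\|_{\Bes}\le\vk\|f\|_{L^\infty},\qquad\mbox{where}\quad\vk\df4\|W_0\|_{L^1}.
\end{equation}
Indeed, convolution with $W_k$ multiplies the term of frequency $\xi$ by
$w(2^{-k}|\xi|)$. So only finitely many $f*W_k$ are nonzero, and their sum is $f$
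minus its constant term. Since $|\xi|<2$, they vanish for $k\ge2$. By scaling,
$\|W_k\|_{L^1}=\|W_0\|_{L^1}$, and \eqref{bes} follows from $\sum_{k\le1}2^k=4$.

\section{\bf The main result}
\label{osn}

\begin{thm}[Peller \cite{Pe4}]
\label{main}
Let $1\le p\le\infty$. For no number $K$ does the inequality
\begin{align}
\label{lip}
\|f(A_1,B_1,C_1)&-f(A_2,B_2,C_2)\|_{\bS_p}\nonumber\\
&\le K\|f\|_{\Bes}
\max\big\{\|A_1-A_2\|_{\bS_p},\|B_1-B_2\|_{\bS_p},\|C_1-C_2\|_{\bS_p}\big\}
\end{align}
hold for all $f\in\Bes(\R^3)$ and all self-adjoint operators $A_1$, $B_1$, $C_1$,
$A_2$, $B_2$, $C_2$ of finite rank.
\end{thm}

The signs are supplied by the following classical fact, whose proof we recall after
that of the theorem.

\begin{lem}[Rudin--Shapiro \cite{R}]
\label{RS}
If $N$ is a power of $2$, there is a polynomial $q(\z)=\sum_{n=0}^{N-1}\e_n\z^n$
with $\e_n=\pm1$ and $\e_0=1$ such that $|q(\z)|\le\sqrt{2N}$ for $|\z|=1$.
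\end{lem}

{\bf Proof of Theorem \ref{main}.} Take $N$ and $q$ as in the lemma, and put
$$
f(x,y,z)\df q\big(e^{\ri(y-x)/N}\big)e^{\ri z}
=\sum_{n=0}^{N-1}\e_ne^{-\ri nx/N}e^{\ri ny/N}e^{\ri z}.
$$
By \eqref{bes}, $\|f\|_{\Bes}\le\vk\sqrt{2N}$.

Let $e_0,\dots,e_{N-1}$ be the standard basis of $\C^N$. Define $V$ and $D$ by
$$
Ve_n=e_{n+1}\quad(\mbox{with }e_N=e_0)\qquad\mbox{and}\qquad De_n=\e_ne_n.
$$
Since $V$ is unitary, $V=e^{\ri B/N}$ for some self-adjoint $B$. Put $A\df DBD$.
As $D=D^*=D^{-1}$, the operator $A$ is self-adjoint and $e^{\ri A/N}=DVD$. Hence,
for $0\le n<N$,
\begin{equation}
\label{key}
e^{-\ri nA/N}e^{\ri nB/N}e_0=DV^{-n}DV^ne_0=DV^{-n}De_n=\e_nDe_0=\e_ne_0.
\end{equation}
Let $P$ be the orthogonal projection onto $\C e_0$. Then $I-e^{\ri\pi P}=2P$, and
so by \eqref{calc} and \eqref{key},
$$
f(A,B,\0)-f(A,B,\pi P)=2\sum_{n=0}^{N-1}\e_ne^{-\ri nA/N}e^{\ri nB/N}P
=2\sum_{n=0}^{N-1}\e_n^2P=2NP.
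$$
Since $\|P\|_{\bS_p}=1$ for every $p$, inequality \eqref{lip} would give
\begin{equation}
\label{fin}
2N\le K\cdot\vk\sqrt{2N}\cdot\pi,
\end{equation}
which is false for large $N$. $\bl$

\medskip

{\bf Remark.} The same computation gives $f(A,B,tP)-f(A,B,\0)=N(e^{\ri t}-1)P$ for
all real $t$. Take $t=N^{-1/4}$, replace $f$ by $N^{-1/2}f$ and let $N\to\infty$.
Then the Besov norms stay bounded, the $\bS_p$ norms of the perturbations tend to
$0$, and those of the increments tend to $\infty$. This recovers the sharper form of
the theorem noted in \S\,4 of \cite{Pe4}.

\medskip

{\bf Proof of Lemma \ref{RS}.} Start with $q_1=r_1=1$ and put
$$
q_{2N}\df q_N+\z^Nr_N,\qquad r_{2N}\df q_N-\z^Nr_N.
$$
By induction, $q_N$ and $r_N$ have degree $N-1$, coefficients $\pm1$ and constant
term $1$. On the unit circle the parallelogram law gives
$|q_{2N}|^2+|r_{2N}|^2=2\big(|q_N|^2+|r_N|^2\big)$, whence $|q_N|^2+|r_N|^2=2N$.
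Take $q=q_N$. $\bl$

\section{\bf Lower estimates in terms of the rank}
\label{rank}

Let $K_p(N)$ be the least $K$ for which \eqref{lip} holds for all $f\in\Bes(\R^3)$
and all self-adjoint operators of rank at most $N$. This quantity is nondecreasing
in $N$, so \eqref{fin} gives $K_p(N)\ge\const N^{1/2}$. The same bound is obtained
in \S\,5 of \cite{Pe4}, where it is asked whether it is sharp. For $p>2$ it is not.
To see this we perturb by a multiple of the identity, as is done for pairs in
\S\,8 of \cite{ANP}.

\begin{thm}
\label{rang}
Let $1\le p\le\infty$ and $N=2^m$, $m\ge1$. Then
$K_p(N)\ge(4\pi\vk)^{-1}N^{1-1/p}$.
\end{thm}

\Pf Keep $q$, $A$ and $B$ from \S\,\ref{osn} and put
$$
g(x,y,z)\df q\big(e^{\ri(y-x)/N}\big)\,q\big(e^{\ri(z-y)/N}\big).
$$
The frequencies of $g$ are $(-j,j-n,n)/N$ with $0\le j,n<N$, so
$\|g\|_{\Bes}\le2\vk N$ by \eqref{bes}. The operators
$U_n\df e^{-\ri nA/N}e^{\ri nB/N}$ are unitary, and \eqref{key} shows that
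$U_ne_0=U_n^*e_0=\e_ne_0$. By \eqref{calc}, for real $t$,
$$
g(A,B,A+tI)e_0=\sum_{j,n=0}^{N-1}\e_j\e_ne^{\ri nt/N}U_jU_n^*e_0
=N\sum_{n=0}^{N-1}e^{\ri nt/N}e_0.
$$
The right-hand side is $N^2e_0$ for $t=0$ and vanishes for $t=2\pi$. Therefore
$$
N^2\le\|g(A,B,A)-g(A,B,A+2\pi I)\|_{\bS_p}
\le K_p(N)\cdot2\vk N\cdot2\pi N^{1/p}.\quad\bl
$$

\begin{thebibliography}{APPS}

\bibitem[ANP]{ANP} {\sc A.B. Aleksandrov, F.L. Nazarov} and {\sc V.V. Peller},
{\em Functions of noncommuting self-adjoint operators under perturbation and
estimates of triple operator integrals}, Adv. Math. {\bf295} (2016), 1--52.

\bibitem[AP]{AP} {\sc A.B. Aleksandrov} and {\sc V.V. Peller},
{\em Functions of noncommuting operators under perturbation of class $\bS_p$},
Math. Nachr. {\bf293} (2020), no.~5; arXiv:1902.06346.

\bibitem[APPS]{APPS} {\sc A.B. Aleksandrov, V.V. Peller, D. Potapov} and
{\sc F. Sukochev}, {\em Functions of normal operators under perturbations},
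Adv. Math. {\bf226} (2011), 5216--5251.

\bibitem[B]{B} {\sc G. Bennett}, {\em Schur multipliers},
Duke Math. J. {\bf44} (1977), 603--639.

\bibitem[F]{F} {\sc Yu.B. Farforovskaya}, {\em The connection of the
Kantorovich--Rubinshtein metric for spectral resolutions of selfadjoint operators
with functions of operators}, Vestnik Leningrad. Univ. {\bf19} (1968), 94--97
(Russian).

\bibitem[NP]{NP} {\sc F.L. Nazarov} and {\sc V.V. Peller},
{\em Functions of $n$-tuples of commuting self-adjoint operators},
J. Funct. Anal. {\bf266} (2014), 5398--5428.

\bibitem[Pe1]{Pe1} {\sc V.V. Peller}, {\em Hankel operators in the theory of
perturbations of unitary and self-adjoint operators},
Funct. Anal. Appl. {\bf19} (1985), 111--123.

\bibitem[Pe2]{Pe2} {\sc V.V. Peller}, {\em Hankel operators in the perturbation
theory of unbounded self-adjoint operators}, Analysis and partial differential
equations, 529--544, Lecture Notes in Pure and Appl. Math. {\bf122}, Dekker,
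New York, 1990.

\bibitem[Pe3]{Pe3} {\sc V.V. Peller}, {\em Functions of triples of noncommuting
self-adjoint operators and their perturbations}, arXiv:1606.08961.

\bibitem[Pe4]{Pe4} {\sc V.V. Peller}, {\em Functions of triples of noncommuting
self-adjoint operators under perturbations of class $\bS_p$}, arXiv:1706.01969.

\bibitem[R]{R} {\sc W. Rudin}, {\em Some theorems on Fourier coefficients},
Proc. Amer. Math. Soc. {\bf10} (1959), 855--861.

\end{thebibliography}

\end{document}
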